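\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\spnewtheorem*{theorem*}{Theorem}{\bfseries}{\itshape}

\newcommand{\bmin}{b_{\min}}
\newcommand{\pmax}{p_{\max}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\spred}{\hat{\mathbf{s}}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\topup}{\textnormal{\textsc{Top-Up}}}
\newcommand{\ipr}{\textnormal{IPR}}

\begin{document}
\title{A Short Proof for Scheduling with Speed Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In scheduling with speed predictions, jobs are packed into $m$ bags using
only a forecast of the speeds of $m$ machines, and the bags are assigned to
machines once the true speeds are known. Balkanski, Ou, Stein, and Wei gave a
$\min\{\eta^2(1+\alpha),\,2+2/\alpha\}$ approximation of the makespan for every
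$\alpha\in(0,1)$, where $\eta$ is the prediction error.

We prove this theorem with a simpler algorithm and three short lemmas, and
improve $2+2/\alpha$ to $2+1/\alpha$. The algorithm repeatedly tops up the
smallest bag with jobs from an oversized bag, and it never moves a job twice.
Its robustness is optimal among deterministic $(1+\alpha)$-consistent
algorithms up to an additive $3$. Separately, we give a short proof of the
original bound for the original algorithm.
\end{abstract}

\section{Introduction}

A scheduler often has to commit to decisions while part of its input is only a
forecast. The area of \emph{algorithms with predictions}~\cite{LV,PSK} asks for
two guarantees in this situation: \emph{consistency}, the approximation ratio
under a correct forecast, and \emph{robustness}, the ratio under an arbitrary
one.

Here the uncertainty concerns the machines. Stein and Zhong~\cite{SZ} proposed
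a model in which jobs are grouped into indivisible bags before the number of
machines is known. Eberle et al.~\cite{EHMNSS} extended it to $m$ machines of
unknown speeds and obtained a $2-1/m$ approximation of the makespan.
Mina\v{r}\'{\i}k and Sgall~\cite{MS} improved the bounds for equal and for small
jobs, and Buchem, Megow, and Weber~\cite{BMW} treated total completion time.
Balkanski, Ou, Stein, and Wei~\cite{BOSW} added predicted speeds to the model,
which gives \emph{scheduling with speed predictions} (SSP). Their main theorem
is that, for every $\alpha\in(0,1)$, SSP has a deterministic
$\min\{\eta^2(1+\alpha),\,2+2/\alpha\}$ approximation, where $\eta\ge1$ is the
prediction error.

Their proof, the only one we know of, analyzes an algorithm called
\textsc{Iterative-Partial-Rebalancing} (\ipr) in nine lemmas.\footnote{Numbering
and comparisons refer to the arXiv version of~\cite{BOSW}.} \ipr\ keeps a
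collection of bags on each machine and repeatedly repacks a whole collection by
the Longest Processing Time first (LPT) rule. Most of the analysis controls the
effect of this repacking, which suggests the following question.
\begin{center}
\emph{Can the same guarantee be obtained by moving each job at most once?}
\end{center}

\paragraph{Our results.}
It can, with a shorter proof and a better bound.

\begin{theorem*}[Theorem~\ref{thm:main} restated]
For every $\alpha\in(0,1)$, SSP with arbitrary jobs and speeds admits a
deterministic $\min\{\eta^2(1+\alpha),\,2+1/\alpha\}$ approximation. In
particular, consistency $1+\alpha$ and robustness $2+1/\alpha$ can be achieved
together.
\end{theorem*}

As in~\cite{BOSW}, polynomial running time costs a factor $1+\epsilon$. This
step uses the approximation scheme of Hochbaum and Shmoys~\cite{HS}, the only
result that we do not prove. We also obtain three complements, none of which is
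needed for the main theorem (see Table~\ref{tab:results}).
\begin{itemize}
\item No deterministic $(1+\alpha)$-consistent algorithm has robustness below
$1/\alpha-\alpha$ (Theorem~\ref{thm:lower}), so the leading term $1/\alpha$ is
exact.
\item The formal statement in~\cite[Theorem~2]{BOSW} names \ipr\ as the
algorithm. We give a short proof of that statement too (Theorem~\ref{thm:ipr}).
\item The bounds proved separately in~\cite{BOSW} for equal-size and for
infinitesimal jobs follow, for our algorithm, from the general analysis
(Section~\ref{sec:special}).
\end{itemize}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{|l|c|c|}
\hline
 & Balkanski et al.~\cite{BOSW} & This paper\\ \hline\hline
Upper bound, general jobs & $2+2/\alpha$ & $2+1/\alpha$\\ \hline
Upper bound, equal-size jobs & $2+1/\alpha$ & $2+1/\alpha$\\ \hline
Upper bound, infinitesimal jobs & $1+1/\alpha$ & $1+1/\alpha$\\ \hline
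Lower bound, general jobs & $1/2+1/(2\alpha)$ & $1/\alpha-\alpha$\\ \hline
\end{tabular}
\medskip
\caption{Deterministic robustness at consistency $1+\alpha$, with $m$ unbounded.}
\label{tab:results}
\end{table}

\paragraph{Technical overview.}
We start from a good schedule for the predicted speeds, with one bag per
machine. Suppose that the smallest bag has size $b$ and that we add to it jobs
of total size just over $b/\alpha$, all taken from one machine $i$. If the
predictions are right, we can run the whole bag on machine $i$. The added jobs
are then back where they started, and the old contents cost only an $\alpha$
fraction more. So consistency never has to be tested. We repeat this step until
every bag, not counting its largest job, is at most $1+1/\alpha$ times as large
as the smallest bag. Such a partition is robust: the big bags go where an
optimal schedule puts their largest jobs, and the other bags fit by averaging.

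Several ingredients are due to earlier work. From~\cite{BOSW} we take the plan
of repairing a predicted schedule with its smallest bag, the monotonicity of the
smallest size and its use to rule out a change of roles, and the derivation of
the factor $\eta^2$. Lemma~\ref{lem:robust} extends~\cite[Lemma~2]{BOSW}, which
builds on~\cite{EHMNSS}, and its averaging step is in the form used
in~\cite[Section~2]{MS}. The new ingredients are the top-up step and letting a
bag with many jobs follow its largest job. Together they remove the need for
LPT, for collections of bags, and for an analysis of when the consistency budget
runs out, that is, for Lemmas~3--7 of~\cite{BOSW}.

\section{Preliminaries}

There are $n$ jobs with processing times, or sizes, $p_1,\dots,p_n\ge0$, and $m$
machines with speeds $\s=(s_1,\dots,s_m)$, all positive. The \emph{size} of a
set $B$ of jobs is $p(B)=\sum_{j\in B}p_j$. We write
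$\pmax(B)=\max_{j\in B}p_j$, with $\pmax(\emptyset)=0$. A \emph{schedule} is a
partition $(S_1,\dots,S_m)$ of the jobs among the machines. The \emph{load} of
machine $i$ is $p(S_i)$, the \emph{makespan} is $\max_i p(S_i)/s_i$, and
$\opt(\s)$ is the least makespan of any schedule.

An algorithm for SSP works in two stages. In the \emph{partitioning stage} it
sees the jobs and nonnegative predicted speeds $\spred\neq\mathbf 0$, and divides
the jobs into $m$ bags, which may be empty. In the \emph{scheduling stage} it
sees $\s$ and assigns each bag, whole, to a machine. The prediction error is
\[
\eta=\max_i\max\{\hat s_i/s_i,\ s_i/\hat s_i\}.
\]
We read $0/0$ as $0$ and $x/0$ as $\infty$ for $x>0$. The algorithms below are
unaffected by scaling $\spred$, so $\spred$ may be normalized as in~\cite{BOSW}
before $\eta$ is computed.

An algorithm is \emph{$c$-consistent} if its makespan is at most
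$c\cdot\opt(\s)$ whenever $\spred=\s$, and \emph{$R$-robust} if its makespan is
always at most $R\cdot\opt(\s)$. A partition into bags is \emph{$R$-robust} if,
for every $\s$, some assignment of its bags has makespan at most
$R\cdot\opt(\s)$.

For polynomial running time we use the following PTAS~\cite{HS}: for every fixed
$\delta>0$, a deterministic polynomial-time algorithm, given job sizes and
machine speeds, finds a schedule of makespan at most $1+\delta$ times the
minimum. We let $\delta=0$ stand for exact optimization.

\section{Consistency Has a Price of About $1/\alpha$}
\label{sec:lower}

We first record how much robustness one can hope for.

\begin{theorem}
\label{thm:lower}
Let $\alpha\in(0,1)$. If a deterministic algorithm for SSP is
$(1+\alpha)$-consistent and $R$-robust for all $m$, then $R\ge1/\alpha-\alpha$.
\end{theorem}

The instance adapts that of~\cite[Theorem~1]{BOSW}, in which one machine is
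predicted to be fast and all others slow. We use two job sizes instead of one,
which lets the optimum balance its loads better when the true speeds are equal.
The proof is in Appendix~\ref{app:lower}.

\section{The Algorithm}

Fix $\alpha\in(0,1)$. For a partition into $m$ bags, let $\bmin$ be the size of
a smallest bag. We call a bag $B$ \emph{oversized} if
\[
p(B)>(1+1/\alpha)\,\bmin+\pmax(B).
\]
While there is an oversized bag, Algorithm~\ref{alg:topup} moves some of its
jobs to a smallest bag. Free choices are made by lowest index.

\begin{algorithm}[H]
\caption{\topup}
\label{alg:topup}
\begin{algorithmic}[1]
\item[\textbf{Input:}] job sizes, predicted speeds $\spred$, parameter
$\alpha\in(0,1)$, accuracy $\delta\ge0$
\State $(S_1,\dots,S_m)\gets$ a schedule with makespan
$T\le(1+\delta)\,\opt(\spred)$ under $\spred$ \label{li:start}
\State $(B_1,\dots,B_m)\gets(S_1,\dots,S_m)$
\While{some bag $D$ is oversized}
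  \State $A\gets$ a smallest bag; \ $b\gets p(A)$
  \State collect jobs of $D$ one by one in a new set $C$, stopping as soon as
  $p(C)>b/\alpha$ \label{li:collect}
  \State move the jobs of $C$ from $D$ to $A$
\EndWhile
\State \Return $B_1,\dots,B_m$
\end{algorithmic}
\end{algorithm}

We say that $D$ \emph{gives} and $A$ \emph{receives}. Since
$p(D)>(1+1/\alpha)b$, these two bags are distinct and Line~\ref{li:collect} does
not run out of jobs. Before its last job was added, $C$ had size at most
$b/\alpha$, so
\begin{equation}
\label{eq:chunk}
b/\alpha<p(C)\le b/\alpha+\pmax(C).
\end{equation}

\subsection{Analysis of the algorithm}

We show that no job moves twice (Lemma~\ref{lem:once}), deduce consistency
(Lemma~\ref{lem:consistent}), and give a criterion for robustness
(Lemma~\ref{lem:robust}). Theorem~\ref{thm:main} combines the three.

\subsubsection{Consistency and robustness.}
The upper bound in~\eqref{eq:chunk} gives the first lemma, and the lower bound
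gives the second.

\begin{lemma}
\label{lem:once}
A bag that has received never gives afterwards. Hence each job moves at most
once, and \topup\ stops after at most $n$ iterations.
\end{lemma}

\begin{proof}
Consider one iteration. By~\eqref{eq:chunk}, and because $D$ is oversized and
contains $C$, the two changed bags satisfy
\[
p(D\setminus C)>b
\qquad\text{and}\qquad
b<p(A\cup C)\le(1+1/\alpha)\,b+\pmax(A\cup C).
\]
Thus $\bmin$ never decreases, and a bag is not oversized just after it receives.
Since $\bmin$ never decreases, the bag also cannot become oversized while its
contents stay the same. So it never gives. In particular, a job that has moved
stays in its new bag, and every iteration moves at least one job. \qed
\end{proof}

\begin{lemma}
\label{lem:consistent}
The bags returned by \topup\ can be assigned so that each machine $i$ has load
at most $(1+\alpha)\,p(S_i)$.
\end{lemma}

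\begin{proof}
We assign each final bag $B$ to a machine $i$ with
\begin{equation}
\label{eq:home}
p(B)\le(1+\alpha)\,p(B\cap S_i).
\end{equation}
Such a machine exists. If $B$ never received, it is a subset of some $S_i$.
Otherwise, by Lemma~\ref{lem:once}, $B=A\cup C$, where $A$ and $C$ are from the
last iteration in which it received. By the same lemma, the bag that gave $C$
had never received, so $C\subseteq S_i$ for some $i$. Now
$p(A)<\alpha\,p(C)$ by~\eqref{eq:chunk}, which gives~\eqref{eq:home}. The bags
are disjoint, so summing~\eqref{eq:home} over the bags on machine $i$ proves the
lemma. \qed
\end{proof}

The third lemma applies to any partition, however it was produced.

\begin{lemma}
\label{lem:robust}
Let $R\ge2$. A partition into $m$ bags is $R$-robust if every bag $B$ satisfies
$p(B)\le R\max\{\bmin,\pmax(B)\}$.
\end{lemma}

\begin{proof}
Let $(S_1^*,\dots,S_m^*)$ be an optimal schedule for $\s$, and give machine $i$
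capacity $R\,p(S_i^*)$. It suffices to place all bags within these capacities.
We place them in order of nonincreasing size.

The bags with $p(B)>R\,\bmin$ come first, and they satisfy
$p(B)\le R\,\pmax(B)$. Choose a largest job in each of them, and put the bag on
the machine that runs this job in the optimal schedule. The chosen jobs are
distinct, so machine $i$ gets load at most $R\,p(S_i^*)$.

When the turn of a bag $B$ with $p(B)\le R\,\bmin$ comes, the total unused
capacity is
\[
\sum_{B'\text{ placed}}(R-1)\,p(B')\;+\sum_{B'\text{ not yet placed}}R\,p(B').
\]
There are $m$ terms, and each is at least $p(B)$: in the first sum because
$R\ge2$ and $p(B')\ge p(B)$, and in the second because $R\,\bmin\ge p(B)$. So one
of the $m$ machines has room for $B$. \qed
\end{proof}

\subsubsection{Dependence on the prediction error.}
We can now prove the main result.

\begin{theorem}
\label{thm:main}
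Let $\alpha\in(0,1)$, let $\epsilon\in[0,1)$, and set $\delta=\epsilon/3$. Run
\topup\ in the partitioning stage, and assign the bags within a factor
$1+\delta$ of their best assignment in the scheduling stage. This deterministic
algorithm has approximation ratio at most
\[
(1+\epsilon)\min\{\eta^2(1+\alpha),\ 2+1/\alpha\}.
\]
For fixed $\epsilon>0$, it can be implemented in polynomial time.
\end{theorem}

\begin{proof}
No returned bag is oversized, so Lemma~\ref{lem:robust} applies with
$R=2+1/\alpha$. Hence some assignment of the bags has makespan at most
$(2+1/\alpha)\,\opt(\s)$.

For the other bound we may assume $\eta<\infty$. Switching between $\spred$ and
$\s$ changes the makespan of any schedule by a factor of at most $\eta$. In
particular, $\opt(\spred)\le\eta\,\opt(\s)$. The assignment of
Lemma~\ref{lem:consistent} has makespan at most $(1+\alpha)T$ under $\spred$, so
its makespan under $\s$ is at most
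\[
\eta(1+\alpha)T\le\eta(1+\alpha)(1+\delta)\,\opt(\spred)
\le\eta^2(1+\alpha)(1+\delta)\,\opt(\s).
\]
The scheduling stage loses a further factor $1+\delta$, and
$(1+\delta)^2\le1+\epsilon$.

For $\epsilon>0$, the algorithm consists of two calls to the PTAS and, by
Lemma~\ref{lem:once}, at most $n$ iterations of $O(n+m)$ operations each. \qed
\end{proof}

\section{The Original Algorithm}
\label{sec:ipr}

Theorem~\ref{thm:main} already gives the guarantee of~\cite{BOSW} for SSP. In
this section we prove that guarantee for \ipr\ itself, with its parameter
$\rho=4$.

\ipr\ starts from a schedule $(S_1,\dots,S_m)$ as in Line~\ref{li:start} of
Algorithm~\ref{alg:topup}, with $S_i$ as the only bag on machine $i$. Call a bag
\emph{compound} if it has at least two jobs. An iteration of \ipr\ is as follows.
\begin{enumerate}
\item Let $A$ be a smallest bag and $b=p(A)$. Stop if no compound bag is larger
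than $4b$. Otherwise \emph{select} the machine $i$ that holds a largest compound
bag $B$, and let $\ell$ be the number of bags on $i$.
\item Move $A$ to machine $i$, and repack the jobs on $i$ into $\ell+1$ new bags
by LPT: in order of nonincreasing size, each job joins a currently smallest new
bag.
\item If the makespan under $\spred$ now exceeds $(1+\alpha)T$, undo Step~2 and
stop.
\end{enumerate}

\begin{theorem}[Balkanski et al.~\cite{BOSW}]
\label{thm:ipr}
Theorem~\ref{thm:main} holds with \ipr\ in place of \topup\ and $2+2/\alpha$ in
place of $2+1/\alpha$.
\end{theorem}

The proof keeps the outline of~\cite{BOSW}. Truncating the job sizes replaces
the classification of singleton bags in their Lemma~3, and one inequality
replaces the case analysis in their Lemma~6.

\begin{proof}
We use the following property of LPT, observed in~\cite{EHMNSS}.
\begin{quote}
$(*)$ A compound bag is at most twice as large as any bag on its machine.
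\end{quote}
Indeed, when LPT added the last job to a compound bag, that bag was a smallest
one on its machine and already held a job at least as large. Property $(*)$ also
holds initially and survives the removal of a bag, so it holds throughout. In
particular, the $\ell$ bags on the selected machine are all larger than $2b$,
and $A$ comes from another machine.

\emph{The size $\bmin$ never decreases.} Give job $j$ the weight
$\min\{p_j,2b\}$. Each of the $\ell$ old bags has weight at least $2b$ and $A$
has weight $b$, for a total of at least $(2\ell+1)b$. Suppose that some new bag
has size less than $b$. Each of the other $\ell$ new bags then has weight at
most $2b$, by $(*)$ if it is compound and by the definition of the weights if
not. The total is less than $(2\ell+1)b$, a contradiction.

\emph{A machine that loses a bag is never selected afterwards.} When it loses
$A$, its compound bags have size at most $2b$ by $(*)$, so they never exceed
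$4\bmin$ later. Each machine therefore loses at most $m$ bags, and \ipr\
completes at most $m^2$ iterations.

\emph{At the end, every compound bag has size at most $(2+2/\alpha)\bmin$.} This
is clear if \ipr\ stops in Step~1, since $4\le2+2/\alpha$. Suppose that it stops
in Step~3, and let $W$ be the final load of the selected machine $i$. This
machine has never lost a bag, so it has gained $\ell-1$ bags, each of size at
most $b$. It is also the only machine whose load grew in the undone step. Hence
\[
(1+\alpha)\,p(S_i)\le(1+\alpha)\,T\hat s_i<W+b\le p(S_i)+\ell b.
\]
This gives $p(S_i)<\ell b/\alpha$, and then $W\le(1+1/\alpha)\ell b$. By $(*)$,
$p(B)\le2W/\ell\le(2+2/\alpha)b$, as claimed.

Every other bag has the size of its only job or is empty, so the partition is
$(2+2/\alpha)$-robust by Lemma~\ref{lem:robust}. By Step~3, it has an assignment
of makespan at most $(1+\alpha)T$ under $\spred$. The ratio follows from these
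two facts exactly as in the proof of Theorem~\ref{thm:main}. \qed
\end{proof}

\section{Special Cases}
\label{sec:special}

For equal-size jobs, Theorem~\ref{thm:main} already gives the robustness
$2+1/\alpha$ of~\cite[Theorem~3]{BOSW}. For infinitesimal jobs, the robustness
$1+1/\alpha$ of~\cite[Theorem~4]{BOSW} is the limit $q\to0$ of the next bound.

\begin{corollary}
Let $P=\sum_jp_j>0$ and $q\in(0,1)$. If every job has size at most $qP/m$, then
\topup\ returns a $\frac{1+1/\alpha}{1-q}$-robust partition.
\end{corollary}

\begin{proof}
A largest bag $B$ has size at least $P/m$, so $\pmax(B)\le q\,p(B)$. As $B$ is
not oversized, $(1-q)\,p(B)\le(1+1/\alpha)\,\bmin$. Apply
Lemma~\ref{lem:robust}. \qed
\end{proof}

\appendix

\section{Deferred Proof from Section~\ref{sec:lower}}
\label{app:lower}

\begin{proof}[of Theorem~\ref{thm:lower}]
Let $r=\lceil1/\alpha\rceil-1\ge1$, so that $\alpha r<1\le\alpha(r+1)$. For an
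integer $N\ge2$, let $m=Nr$. Take $m$ jobs of size $1$ and $m-1$ jobs of size
$r$. Predict speed $m$ for machine~$1$ and speed $r$ for all others, so that
$\opt(\spred)=1$.

Suppose first that $\s=\spred$, and let $\ell$ be the number of bags that the
algorithm puts on machine~$1$. Every other machine has an integer load of at
most $(1+\alpha)r<r+1$, hence at most $r$, and at most $m-\ell$ of these machines
get a bag. The load of machine~$1$ is therefore at least
\[
Nr+(m-1)r-(m-\ell)r=(N+\ell-1)\,r.
\]
This load is positive and at most $(1+\alpha)Nr$, so $1\le\ell\le\alpha N+1$.
Hence some bag has size at least
\[
\frac{(N+\ell-1)\,r}{\ell}\ge r\Bigl(1+\frac{N-1}{\alpha N+1}\Bigr).
\]

Now keep the predictions, and hence the bags, but let all true speeds be $1$.
The algorithm's makespan is at least the size of this bag, while
$\opt(\s)\le r+1$. Letting $N\to\infty$ gives
\[
R\ge\frac{r}{r+1}\Bigl(1+\frac1\alpha\Bigr)
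\ge(1-\alpha)\Bigl(1+\frac1\alpha\Bigr)=\frac1\alpha-\alpha,
\]
as claimed. \qed
\end{proof}

\end{document}
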